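\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}\newcommand{\FF}{\mathbb F}
\newcommand{\K}{\mathcal K}\newcommand{\F}{\mathcal F}\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathfrak L}\newcommand{\mh}{\mathfrak h}\newcommand{\md}{\mathfrak d}
\newcommand{\lt}{\operatorname{lt}}\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Nm}{\operatorname{Nm}}\newcommand{\ve}{\varepsilon}

\begin{document}
\title[Rank and rigidity of simple Witt modules]{Rank and rigidity of simple Witt modules that are finitely generated over the Cartan subalgebra}
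\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $W_d$ and $\K_d$ be the Witt algebra and the Weyl algebra of the $d$-dimensional torus. Guo, Liu, Lu and Zhao reduced the classification of simple $W_d$-modules that are finitely generated over the Cartan subalgebra to the same problem for $\K_d$. We prove that a nontrivial simple module of rank $r$ depends on at most $r-1$ variables, however large $d$ is. We also prove a rigidity theorem: if it depends on exactly $e=r-1\ge2$ variables, then it is built explicitly from the function $\exp(z_1+\dots+z_e+q/(z_1\cdots z_e))$. In particular, for $d\ge2$ the modules that depend on all the variables have rank at least $d+1$, and we list all those of rank $d+1$. For each $r\ge3$, the classification in rank $r$ for all $d$ is reduced to the cases $d\le r-2$.
\end{abstract}

\noindent{\em 2020 Math. Subj. Class.:} 17B10, 17B66, 16S32, 39A06

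\section{Introduction}

The symbols $\Z,\N,\Q,\C,\C^\star$ stand for the integers, positive integers, rationals, complex numbers and nonzero complex numbers. The standard basis of $\Z^d$ is $\ve_1,\dots,\ve_d$. The ground field is $\C$, except in Section 5.

Two opposite finiteness conditions can be imposed on a module over a Lie algebra with Cartan subalgebra $\mh$. The first asks for a weight module with finite dimensional weight spaces. Such simple modules were classified by Mathieu \cite{M} for the Virasoro algebra, and by Billig and Futorny \cite{BF} for the Lie algebra $W_d$ of vector fields on a torus. The second asks for finite generation over $U(\mh)$. The free modules of rank one were found by Nilsson \cite{N1,N2} for finite dimensional simple Lie algebras and by Tan and Zhao \cite{TZ} for Witt algebras.

For arbitrary rank, Guo, Liu, Lu and Zhao \cite{GLLZ} showed that every nontrivial simple $W_d$-module of the second kind comes from a finite dimensional $\mathfrak{gl}_d$-module and a simple module $P$ over the Weyl algebra $\K_d$, with $P$ free of finite rank over $U(\mh)$. They presented $P$ as a quotient of a cyclic module, but did not determine the possible $P$. A module $P$ of rank $r$ is a system of difference equations, given by matrices $G_1,\dots,G_d\in GL_r(\C[h_1,\dots,h_d])$ with
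$$G_a(h)G_b(h-\ve_a)=G_b(h)G_a(h-\ve_b).$$
The remaining problem is to solve these equations up to change of basis.

Later work includes constructions for $\mathfrak{sl}_{n+1}$ \cite{GN}, the classification of classes of modules related to rank one by translation functors \cite{Me}, and a detailed study of the case of one variable \cite{GNZ1,GNZ2,GKM}. In one variable there is no compatibility condition. Already in rank two the modules then depend on arbitrarily many parameters \cite{GNZ1}. To our knowledge no classification of the modules $P$ was known for any $d\ge2$ and $r\ge2$.

In the present paper we show that the compatibility condition is very restrictive. To a nontrivial simple $W_d$-module $M$, finitely generated of rank $r$ over $U(\mh)$, we attach its number $e$ of essential variables. This is the dimension of the smallest coset of a subtorus on which $M$ is supported. Our main result, Theorem \ref{main}, says the following.
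\begin{itemize}
\item[(1)] We have $e\le r-1$, and $M$ is obtained from a simple $\K_e$-module. All pairs $(e,r)$ with $1\le e\le d$ and $r\ge e+1$ occur.
\item[(2)] If $e=r-1\ge2$, then $M$ is obtained from the $\K_e$-module
$$\C[z_1^{\pm1},\dots,z_e^{\pm1}]\;z^b\exp\Big(z_1+\dots+z_e+\frac q{z_1\cdots z_e}\Big)$$
by a monomial substitution $x^n=\lambda^nz^{\Phi n}$.
\end{itemize}
Thus, for every $d$, rank two reduces to one variable, and rank three reduces to one variable together with one explicit family. We do not classify the modules with $r\ge e+2$.

Several ideas are borrowed. The function in (2) is the Kloosterman phase, known also as Givental's mirror of projective space \cite{Gi}, and Lemma \ref{E} is a case of the rank formula for hypergeometric systems \cite{A}. The first step of Proposition \ref{lead} is the argument of the Ore--Sato theorem on rational difference systems of rank one \cite{Sa,LS}. The $p$-curvature of a difference system is treated in \cite{PS}, and the idea of recovering a holonomic module from its spectral varieties modulo $p$ is due to Kontsevich \cite{Ko}. Statement (1) is analogous to factorization theorems for local systems such as \cite{CS}, which we do not use.

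The paper is organized as follows. Section 2 recalls the theorem of \cite{GLLZ} and constructs the modules in our list. In Section 3 we attach slopes to a $\K_d$-module and prove the bound $e\le r-1$ (Theorem \ref{factor}). In Section 4 we find the behaviour at infinity of a module attaining the bound. In Section 5 we reduce modulo $p$ and show, by computing a discriminant in two ways, that the spectral variety is a torus. This gives the rigidity theorem (Theorem \ref{rigid}), and we also determine the isomorphisms (Proposition \ref{iso}). Section 6 returns to $W_d$.

\section{$W_d$-modules from $\K_d$-modules}

\subsection{The algebras $W_d$ and $\K_d$}
Let $A_d=\C[x_1^{\pm1},\dots,x_d^{\pm1}]$, $\partial_a=x_a\,\partial/\partial x_a$, $W_d=\bigoplus_aA_d\partial_a$ and $\mh=\bigoplus_a\C\partial_a$. The Weyl algebra $\K_d$ is generated by $A_d$ and $\mh$. We write $h_a=\partial_a$ and $R=U(\mh)=\C[h_1,\dots,h_d]$, so that
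$$x^nf(h)=f(h-n)x^n\qquad(n\in\Z^d,\ f\in R).$$
A linear form $\ell$ on $\Q^d$ is also viewed as the element $\ell(h)\in R$. We call a module {\em finite} if it is finitely generated over $R$. Its {\em rank} is its rank over $R$.

For a $\K_d$-module $P$ and a $\mathfrak{gl}_d$-module $V$, the space $\F(P,V)=P\otimes V$ is a $W_d$-module by
\begin{equation}\label{tensor}
(g\partial_j)(u\otimes y)=g\partial_ju\otimes y+\sum_i\partial_i(g)u\otimes E_{ij}y\qquad(g\in A_d).
\end{equation}
Let $\LL_d(P,k)\subset\F(P,\bigwedge^k\C^d)$ be the submodule spanned by all $\sum_j\partial_ju\otimes(\ve_j\wedge y)$ with $u\in P$ and $y\in\bigwedge^{k-1}\C^d$. Let $\C_\tau$ be the one dimensional $\mathfrak{gl}_d$-module with $E_{ij}=\tau\delta_{ij}$. The next theorem collects Theorem 5.5, Corollary 5.8 and Lemmas 5.9, 5.10 of \cite{GLLZ}, together with the simplicity results of \cite{LLZ} quoted there.

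\begin{theorem}\label{known}
{\rm(a)} Every finite $\K_d$-module is free over $R$.

{\rm(b)} Up to isomorphism, the nontrivial simple finite $W_d$-modules are the following, where $P$ is a simple finite $\K_d$-module.
\begin{itemize}
\item $\F(P,V)$, with $V$ simple, finite dimensional and not isomorphic to any $\bigwedge^k\C^d$, $1\le k\le d$. Its rank is $\dim V\cdot\rank P$.
\item $\LL_d(P,k)$, with $2\le k\le d$. Its rank is $\binom{d-1}{k-1}\rank P$.
\end{itemize}
\end{theorem}

By (a), a proper submodule of a finite $\K_d$-module has smaller rank.

\begin{definition}
For a nonzero finite $\K_d$-module $P$, let $\Lambda_P$ be the group of all $n\in\Z^d$ such that $x^n$ acts locally finitely on $P$. Put $e(P)=d-\rank\Lambda_P$.
\end{definition}

\subsection{Two constructions}
Denote the generators of $\K_e$ by $z_j^{\pm1}$ and $\theta_j=z_j\,\partial/\partial z_j$. Let $\Phi$ be an integer $e\times d$ matrix of rank $e$, let $\lambda\in(\C^\star)^d$, and let $N$ be a $\K_e$-module. Make $R$ a $\C[\theta]$-algebra by $\theta\mapsto\Phi h$. We define a $\K_d$-module by
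$$\Omega(\Phi,\lambda,N)=R\otimes_{\C[\theta]}N,\qquad x^n(f\otimes u)=\lambda^nf(h-n)\otimes z^{\Phi n}u .$$
If $N$ is finite, this module is finite of the same rank. For $e=0$ and $N=\C$ it is the rank one module of \cite{TZ}, denoted by $\Omega(\lambda)$. Two successive constructions of this kind give another one, whose matrix is the product of the two matrices.

\begin{lemma}\label{Omega}
Let $P=\Omega(\Phi,\lambda,N)$.

{\rm(a)} The operators $x^n-\lambda^n$, $n\in\ker\Phi$, are locally nilpotent with joint kernel $1\otimes N$. Every nonzero submodule of $P$ meets $1\otimes N$.

{\rm(b)} If $\Phi(\Z^d)=\Z^e$ and $N$ is simple, then $P$ is simple.

{\rm(c)} If $N\ne0$ is finite and $\Lambda_N=0$, then $\Lambda_P=\ker\Phi$.
\end{lemma}

\begin{proof}
Choose linear forms $t_1,\dots,t_{d-e}$ dual to a basis of $\ker\Phi$. Then $P=\C[t]\otimes N$, and for $n\in\ker\Phi$ the operator $\lambda^{-n}x^n$ is a translation of $t$. This gives (a). In case (b), a submodule meets $1\otimes N$ in a $\K_e$-submodule, so (b) follows. For (c), note that $x^n$ acts on $1\otimes N$ as $\lambda^nz^{\Phi n}$.
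\end{proof}

Let $e\ge1$, $\rho\in\N^e$, $q\in\C^\star$ and $b\in\C^e$. Put $z_0=z^{-\rho}$ and $|\rho|=\sum_j\rho_j$. Let $E_\rho(q,b)$ be the $\K_e$-module $\C[z_1^{\pm1},\dots,z_e^{\pm1}]$ on which the $z_j$ act by multiplication and
\begin{equation}\label{Eaction}
\theta_j\cdot z^m=(m_j+b_j+z_j-q\rho_jz_0)\,z^m .
\end{equation}
In other words, it is $\C[z^{\pm1}]\,z^b\exp(z_1+\dots+z_e+qz_0)$.

\begin{lemma}\label{E}
The module $E=E_\rho(q,b)$ is simple and finite of rank $|\rho|+1$, and $\Lambda_E=0$.
\end{lemma}

\begin{proof}
A submodule is an ideal of $\C[z^{\pm1}]$ stable under all $z_j\,\partial/\partial z_j$, so $E$ is simple. Clearly $\Lambda_E=0$.

On $\widetilde E=\C[z_1,\dots,z_e,t^{\pm1}]$ define commuting operators by
$$\theta_j\cdot z^mt^k=(m_j-k\rho_j+b_j+z_j-q\rho_jt)\,z^mt^k.$$
Then $\theta^m\cdot t^k$ equals $z^mt^k$ plus terms of lower degree in $z$. Hence the $t^k$, $k\in\Z$, form a $\C[\theta]$-basis of $\widetilde E$. Multiplication by $z^\rho t-1$ commutes with the $\theta_j$, and its cokernel is $E$. Induction on $|m|$ shows that $z^mt^k$ equals $\prod_j(q\rho_j)^{m_j}t^{k+|m|}$ plus a $\C[\theta]$-combination of $t^k,\dots,t^{k+|m|-1}$. Therefore
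$$(z^\rho t-1)t^k=c\,t^{k+|\rho|+1}+\sum_{i=1}^{|\rho|}g_{k,i}(\theta)\,t^{k+i}-t^k,\qquad c\in\C^\star .$$
Both extreme coefficients are units. So the cokernel is free with basis $1,t,\dots,t^{|\rho|}$.
\end{proof}

We write $E(q,b)$ when $\rho=(1,\dots,1)$, and we put
$$K(\Phi,\lambda,q,b)=\Omega(\Phi,\lambda,E(q,b)).$$
This $\K_d$-module has rank $e+1$, and it has $e$ essential variables by Lemma \ref{Omega}(c).

\section{The slopes of a finite $\K_d$-module}

Let $\widehat K$ be the completion of $\C(h)$ for the valuation $-\deg$. Its elements are the formal sums $f=\sum_{j\le N}f_j$, where $f_j$ is a homogeneous rational function of degree $j$. The highest nonzero term is the {\em leading term} $\lt f$. The shifts $f(h)\mapsto f(h-n)$ extend to $\widehat K$ and preserve leading terms. If $\nabla_n$ is the derivative in the direction $n$, then
\begin{equation}\label{taylor}
\frac{f(h-n)}{f(h)}=1-\frac{\nabla_n\lt f}{\lt f}+(\text{terms of degree}\le-2).
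\end{equation}

Let $P$ be a nonzero finite $\K_d$-module with $R$-basis $y_1,\dots,y_r$. The $x^n$ act semilinearly on $\widehat P=\widehat K\otimes_RP$. The {\em degree} of a vector of $\widehat P$ is the largest degree of its coordinates. A change of $\widehat K$-basis changes this function by a bounded amount, and so does each $x^n$.

We use the slope decomposition of Dieudonn\'e and Manin in the following form; see \cite[\S14.4]{Ke}. {\em Let $\varphi$ be a bijection of a finite dimensional $\widehat K$-space $U$, semilinear with respect to a degree preserving automorphism of $\widehat K$. Then $U=\bigoplus_{t\in\Q}U_t$, with $\varphi$-stable subspaces $U_t$, such that $\deg\varphi^ku-tk$ is a bounded function of $k\in\Z$ for every nonzero $u\in U_t$.}

It follows that $U_t$ is the set of all $u$ for which $\deg\varphi^ku-tk$ is bounded above. Moreover $k\deg\det(\varphi|U_t)-kt\dim U_t$ is bounded above for $k\in\Z$, so $\deg\det(\varphi|U_t)=t\dim U_t$.

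\begin{proposition}\label{slopes}
There is a unique decomposition $\widehat P=\bigoplus_v\widehat P_v$ into $\Z^d$-stable subspaces, indexed by linear forms $v:\Q^d\to\Q$, such that $\deg x^{kn}u-kv(n)$ is bounded in $k\in\Z$ for all $n\in\Z^d$ and $0\ne u\in\widehat P_v$. Call $v$ a {\em slope} of $P$ if $\widehat P_v\neq0$. Then
$$\sum_v(\dim\widehat P_v)\,v=0,\qquad \Lambda_P=\{n\in\Z^d\mid v(n)=0\text{ for all slopes }v\}.$$
\end{proposition}

\begin{proof}
Decompose $\widehat P$ into as many nonzero $\Z^d$-stable summands as possible, and let $U$ be one of them. The subspaces $U_t$ for $\varphi=x^n$ are stable under every $x^m$, by their description above. So $U=U_t$ for one $t$, namely $t=\deg\det(x^n|U)/\dim U$. This number is additive in $n$. Grouping the summands gives the decomposition. It is unique, since $\widehat P_v$ is the intersection over $n$ of the subspaces $\widehat P_{v(n)}$ defined by $x^n$.

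The matrix of $x^n$ in the basis $y_1,\dots,y_r$ lies in $GL_r(R)$, so its determinant has degree $0$. This is the first formula.

The vectors of $P$ of degree at most a given number form a finite dimensional space. Hence $n\in\Lambda_P$ if and only if $\deg x^{kn}y_t$ is bounded above in $k\in\Z$ for every $t$. This holds if and only if all slopes vanish at $n$.
\end{proof}

\begin{lemma}\label{bound}
We have $e(P)\le r-1$. If equality holds, then $P$ has $r$ distinct slopes, their only linear relation up to a scalar is that their sum is zero, and $P$ is simple.
\end{lemma}

\begin{proof}
By Proposition \ref{slopes}, $e(P)$ is the dimension of the span of the slopes. There are at most $r$ slopes and they satisfy a nontrivial relation. This proves everything except simplicity. The slopes of a nonzero submodule $P'$ form a subset of those of $P$, each with multiplicity one, and their sum is zero. So $P'$ has rank $r$, and $P'=P$.
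\end{proof}

In particular, all the modules $K(\Phi,\lambda,q,b)$ are simple.

\begin{theorem}\label{factor}
Let $P$ be a simple finite $\K_d$-module of rank $r$, and let $e=e(P)$. Then $e\le r-1$ and $P\cong\Omega(\Phi,\lambda,N)$, where $\Phi(\Z^d)=\Z^e$ and $N$ is a simple finite $\K_e$-module of rank $r$ with $\Lambda_N=0$. Conversely, every such $\Omega(\Phi,\lambda,N)$ is simple and has $e$ essential variables.
\end{theorem}

\begin{proof}
By Proposition \ref{slopes}, $\Lambda_P$ is a direct summand of $\Z^d$. After a change of basis of $\Z^d$, and the dual change in $\mh$, it is spanned by $\ve_{e+1},\dots,\ve_d$. The commuting locally finite operators $x_{e+1},\dots,x_d$ have a nonzero joint eigenspace $N$, with eigenvalues $\lambda_{e+1},\dots,\lambda_d$. It is stable under $x_a^{\pm1}$ and $h_a$ for $a\le e$, so it is a $\K_e$-module.

Put $\lambda_a=1$ for $a\le e$, and let $\Phi$ be the projection to the first $e$ coordinates. The homomorphism $\Omega(\Phi,\lambda,N)\to P$, $f\otimes u\mapsto fu$, is injective by Lemma \ref{Omega}(a). It is onto because $P$ is simple. Hence $N$ is simple, and $N\cong P/(h_{e+1},\dots,h_d)P$ is finite of rank $r$. If $z^m$ is locally finite on $N$, then $x^{(m,0)}$ is locally finite on $P$; so $\Lambda_N=0$. The rest follows from Lemmas \ref{bound} and \ref{Omega}.
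\end{proof}

\section{$\K_d$-modules of rank $d+1$}

In this section and in Lemmas \ref{spread}--\ref{vector}, $P$ is a finite $\K_d$-module of rank $d+1$ with $\Lambda_P=0$, and $d\ge2$. By Lemma \ref{bound} it has distinct slopes $v_0,\dots,v_d$, whose only relation is $\sum_iv_i=0$. For each $i$, the forms $v_i-v_j$ with $j\ne i$ are a basis of $(\Q^d)^*$. Choose $w_i$ spanning $\widehat P_{v_i}$ and write
$$x^nw_i=\alpha_i(n)w_i,\qquad a_i(n)=\lt\alpha_i(n),\qquad \beta_{ij}=\frac{v_i-v_j}{d+1}.$$
Then $a_i(n)$ does not depend on the choice of $w_i$, it has degree $v_i(n)$, and $a_i(n+m)=a_i(n)a_i(m)$. Note that $\beta_{ij}+\beta_{jl}=\beta_{il}$ and $\sum_j\beta_{ij}=v_i$.

\begin{proposition}\label{lead}
The forms $\beta_{ij}$ are integral on $\Z^d$, and there are characters $\chi_i:\Z^d\to\C^\star$ with
\begin{equation}\label{ai}
a_i(n)=\chi_i(n)\prod_{j\ne i}\beta_{ij}(h)^{\beta_{ij}(n)} .
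\end{equation}
\end{proposition}

\begin{proof}
For an irreducible homogeneous polynomial $\pi$, let $\mu_{i,\pi}(n)$ be the order of $a_i(n)$ along $\pi$. This is an integral linear form in $n$.

{\em Step 1.} From $x^nx^mw_i=x^mx^nw_i$ and \eqref{taylor} we get
$$\nabla_na_i(m)/a_i(m)=\nabla_ma_i(n)/a_i(n).$$
Comparing poles, we see that $\pi$ divides $\mu_{i,\pi}(m)\nabla_n\pi-\mu_{i,\pi}(n)\nabla_m\pi$. This polynomial has smaller degree than $\pi$, so it is zero. Suppose $\mu_{i,\pi}\ne0$. Then $\nabla_n\pi=0$ for all $n\in\ker\mu_{i,\pi}$, so $\pi$ is a multiple of the linear form $\mu_{i,\pi}(h)$. Thus only rational linear forms $\pi$ occur, and $\mu_{i,\pi}=m_{i,\pi}\pi$ with $m_{i,\pi}\in\Q$. The product $\prod_ia_i(n)$ is the constant determinant of $x^n$ in the basis $y_t$. Hence $\sum_im_{i,\pi}=0$.

{\em Step 2.} Write $y_s=\sum_jg_{sj}w_j$ and $w_j=\sum_tg'_{jt}y_t$. Then
\begin{equation}\label{power}
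x^{kn}y_s=\sum_jg_{sj}(h-kn)\,\alpha_j(kn)\,w_j .
\end{equation}
Let $v_i(n)>v_j(n)$ for all $j\neq i$, and choose $s,t$ with $g_{si}g'_{it}\ne0$. For large $k$, the $t$-th coordinate of \eqref{power} has leading term $\lt(g_{si}g'_{it})\,a_i(n)^k$. This coordinate is a polynomial, so $a_i(n)$ is a polynomial. Therefore $\mu_{i,\pi}$ is a nonnegative combination of the forms $v_i-v_j$.

{\em Step 3.} Fix $\pi$ with some $m_{i,\pi}\ne0$. Write $\pi=\sum_lc_lv_l$ with $\sum_lc_l=0$; this expression is unique. By Step 2, if $m_{i,\pi}\ne0$ then $m_{i,\pi}c_i>0$, and $m_{i,\pi}c_l\le0$ for $l\ne i$. There are $i,j$ with $m_{i,\pi}>0>m_{j,\pi}$. For $l\ne i,j$ we get $c_l=0$, and hence $m_{l,\pi}=0$. So every $\pi$ occurring in $a_i$ is proportional to some $v_i-v_j$, and then $\mu_{i,\pi}=\kappa_{ij}(v_i-v_j)$ for some $\kappa_{ij}\in\Q$. Taking degrees gives
$$\sum_j\kappa_{ij}(v_i-v_j)=v_i=\frac1{d+1}\sum_j(v_i-v_j).$$
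Hence $\kappa_{ij}=1/(d+1)$ for all $j\ne i$, which proves the proposition.
\end{proof}

Let $\Gamma$ be the lattice of all $\gamma\in\Q^d$ at which every $\beta_{ij}$ is integral. It contains $\Z^d$, say with index $\nu$. Let $\gamma_1,\dots,\gamma_d$ be its basis dual to $\beta_{01},\dots,\beta_{0d}$, and put $\gamma_0=-\gamma_1-\dots-\gamma_d$. For $0\le i,j,l\le d$ we have
\begin{equation}\label{gamma}
\beta_{il}(\gamma_j)=\delta_{lj}-\delta_{ij},\qquad v_i(\gamma_j)=1-(d+1)\delta_{ij}.
\end{equation}
For each $i$, the forms $\beta_{ij}$, $j\ne i$, are a basis of the dual lattice of $\Gamma$.

\section{Simple $\K_d$-modules of minimal rank}

We shall show that, modulo every large prime, the action of $\Z^d$ on $P$ extends to $\Gamma$. The operators attached to $\gamma_0,\dots,\gamma_d$ will be the variables $z_0,\dots,z_d$ of $E(q,b)$.

\subsection{Reduction modulo $p$}
For each pair $i\ne j$ fix $n_{ij}\in\Z^d$ such that $v_i(n_{ij})=v_j(n_{ij})$ is the only coincidence among the numbers $v_l(n_{ij})$.

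\begin{lemma}\label{spread}
There are a finitely generated subring $\OO\subset\C$ and a constant $C$ such that the matrices of all $x^n$ have entries in $\OO[h]$, and the following holds for every maximal ideal $\mathfrak m$ of $\OO$. Let $\FF$ be an algebraic closure of the finite field $\OO/\mathfrak m$, and $p$ its characteristic. Let $\overline P=\bigoplus_t\FF[h]y_t$, and let $\widehat K_\FF$ be the completion of $\FF(h)$.

{\rm(a)} We have $p>\nu(d+1)$, and $p$ divides no nonzero $\beta_{kl}(n_{ij})$.

{\rm(b)} The space $\widehat K_\FF\otimes\overline P$ has a basis $w_0,\dots,w_d$ with $x^nw_i=\alpha_i(n)w_i$, where $\lt\alpha_i(n)$ is given by \eqref{ai} with $\chi_i(n)\in\FF^\star$.

{\rm(c)} The transition matrices between $(w_i)$ and $(y_t)$ have entries of degree at most $C$.
\end{lemma}

\begin{proof}
Let $\OO$ contain the coefficients of the matrices of the $x_a^{\pm1}$. For a nonzero homogeneous $\delta\in\OO[h]$, let $\mathcal A\subset\widehat K$ be the ring of series whose terms all lie in $\OO[h,\delta^{-1}]$. It is closed and stable under shifts. An element of $\mathcal A$ is a unit if its leading term is a unit of $\OO[h,\delta^{-1}]$. By enlarging $\OO$ and $\delta$, we can make any finite set of nonzero homogeneous rational functions into such units.

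Fix $i$, take $n,s,t$ as in Step 2 above, and normalize $w_i$ by $g'_{it}=1$. By \eqref{power}, $w_i$ is the limit of the vectors $x^{kn}y_s$ divided by their $t$-th coordinates. For large $k$ these coordinates have leading term $\lt(g_{si})a_i(n)^k$. Once $\lt g_{si}$ and $a_i(n)$ are units, the coordinates of $w_i$ therefore lie in $\mathcal A$. So does $\alpha_i(m)$ for every $m$, being the $t$-th coordinate of $x^mw_i$.

Do this for every $i$, and make $\lt\det(g'_{it})$, the $\beta_{ij}$ and the $\chi_i(\ve_a)$ units. Finally invert in $\OO$ a nonzero coefficient of $\delta$, and the finitely many primes excluded by (a). Reduction modulo $\mathfrak m$ is then a homomorphism $\mathcal A\to\widehat K_\FF$ that commutes with shifts and does not raise degrees. It gives (b) and (c).
\end{proof}

Until Lemma \ref{vector} we fix $\mathfrak m$ and work over $\FF$. By (a), the forms $\beta_{ij}$, $j\ne i$, remain a basis modulo $p$, and the $\beta_{ij}$ with $i<j$ remain pairwise non-proportional.

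Put $s_a=h_a^p-h_a$ and $S=\FF[s_1,\dots,s_d]$. This is the ring of shift invariants in $\FF[h]$. The operators
$$X^n=x^{pn}\qquad(n\in\Z^d)$$
on $\overline P$ are $\FF[h]$-linear and commute with every $x^m$. Hence their characteristic polynomials have coefficients in $S$. Let $B_0$ be the $S$-algebra that they generate. It is a finite torsion-free $S$-module. Each $f\in B_0$ multiplies $w_i$ by a scalar $\iota_i(f)\in\widehat K_\FF$.

The closure $\widehat S$ of $\FF(s)$ in $\widehat K_\FF$ is the completion of $\FF(s)$ for the degree $\deg_s=\deg/p$. We write $\lt_s$ for leading terms in the variables $s$. For $f\in\widehat S$ we have $\lt f=(\lt_sf)(h_1^p,\dots,h_d^p)$.

\begin{lemma}\label{field}
The ring $L=\FF(s)\otimes_SB_0$ is a separable field extension of $\FF(s)$ of degree $d+1$. The maps $\iota_0,\dots,\iota_d$ are its distinct embeddings, their images lie in $\widehat S$, and
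\begin{equation}\label{ltX}
\lt_s\iota_i(X^n)=\chi_i(n)^p\prod_{j\ne i}\beta_{ij}(s)^{\beta_{ij}(n)} .
\end{equation}
\end{lemma}

\begin{proof}
We have $\lt\iota_i(X^n)=a_i(n)^p$. Call $n$ {\em generic} if the numbers $v_i(n)$ are distinct and no nonempty proper subfamily has sum zero. For such $n$ the eigenvalues $\iota_i(X^n)$ have distinct degrees. Conjugates over the complete field $\widehat S$ have equal degrees, so the eigenvalues lie in $\widehat S$. The generic $n$ generate $\Z^d$. Hence $\iota_i(B_0)\subset\widehat S$, and \eqref{ltX} follows.

Let $n$ be generic. A monic factor over $\FF(s)$ of the characteristic polynomial of $X^n$ has coefficients in $S$. Its constant term divides $\det X^n\in\FF^\star$, so the degrees of its roots add up to zero. The characteristic polynomial is therefore irreducible.

Since $X^n$ has distinct eigenvalues, each $f\in B_0$ is uniquely of the form $\sum_{j=0}^df_jX^{jn}$ with $f_j\in\FF(h)$. Conjugation by the $x^m$ shows that $f_j\in\FF(s)$. Thus $L=\FF(s)[X^n]$.
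\end{proof}

\subsection{The spectral variety}
Let $B$ be the integral closure of $S$ in $L$. An element $f\in B$ with $\deg_s\iota_i(f)\le0$ for all $i$ has a constant characteristic polynomial, so $f\in\FF$. Similarly
$$B_{\le1}=\{f\in B\mid\deg_s\iota_i(f)\le1\text{ for all }i\}$$
is finite dimensional, because the traces of $f$ against a fixed basis of $L$ contained in $B$ are polynomials of bounded degree.

Let $\md_0,\md\in S$ be the discriminants of $B_0$ and $B$. They are defined up to constants by localizing at the height one primes $\mathfrak p$ of $S$. Then $\md$ divides $\md_0$, and the quotient is constant if and only if $(B_0)_{\mathfrak p}=B_{\mathfrak p}$ for all $\mathfrak p$. The next lemma is where we use $d\ge2$.

\begin{lemma}\label{disc}
$\deg_s\md_0\le d(d+1)$.
\end{lemma}

\begin{proof}
For every $n$, the polynomial $\md_0$ divides
$$\Delta_n=\prod_{i<j}\big(\iota_i(X^n)-\iota_j(X^n)\big)^2 .$$
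Taking $n$ generic, we see from \eqref{ltX} that $\lt_s\md_0$ is a constant times a product of forms $\beta_{ij}(s)$. It suffices to show that each of the $\binom{d+1}2$ forms occurs at most twice. By symmetry we consider $\beta_{01}$, and we take $n=n_{01}$.

Since $\beta_{01}(n)=0$, all the leading terms \eqref{ltX} have order $0$ along $\beta_{01}(s)$. For $\{i,j\}\ne\{0,1\}$, the two terms of $\iota_i(X^n)-\iota_j(X^n)$ have different degrees. So the leading term of this difference also has order $0$.

For $i=0$ and $j=1$, we have $\beta_{0l}(n)=\beta_{1l}(n)$, and the ratio of the two leading terms is
$$\eta=c\prod_{l=2}^d\Big(1+\frac{\beta_{01}(s)}{\beta_{1l}(s)}\Big)^{\beta_{0l}(n)}
\equiv c+c\,\beta_{01}(s)\sum_{l=2}^d\frac{\beta_{0l}(n)}{\beta_{1l}(s)}\pmod{\beta_{01}(s)^2},$$
with $c\in\FF^\star$. The sum is nonempty, its numerators are nonzero in $\FF$, and $\beta_{01},\beta_{12},\dots,\beta_{1d}$ are independent variables. Hence $\eta-1$ is nonzero and has order at most $1$ along $\beta_{01}(s)$. So $\Delta_n\ne0$, and $\lt_s\Delta_n$ has order at most $2$.
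\end{proof}

The derivations $\partial/\partial s_b$ extend uniquely to $L$, and the $\iota_i$ intertwine them with the termwise derivations of $\widehat S$. Put $X_a=X^{\ve_a}$ and
$$J=\big(X_a^{-1}\,\partial X_a/\partial s_b\big)_{a,b}.$$
By \eqref{ltX}, the entries of $\iota_i(J)$ have degree at most $-1$. Their part $J_i$ of degree $-1$ satisfies
\begin{equation}\label{Ji}
J_i=\Big(\sum_{j\ne i}\frac{\beta_{ij}(\ve_a)\beta_{ij}(\ve_b)}{\beta_{ij}(s)}\Big)_{a,b},\qquad
\det J_i=\frac{\nu^2}{\prod_{j\ne i}\beta_{ij}(s)}\ne0 .
\end{equation}
Hence $J$ is invertible, and $dX_1,\dots,dX_d$ is a basis of $\Omega_{L/\FF}$. Let $\xi_a=\sum_b(J^{-1})_{ba}\,\partial/\partial s_b$. These are the derivations of $L$ with $\xi_aX^n=n_aX^n$.

\begin{lemma}\label{etale}
The action of $B$ on $\FF(h)\otimes\overline P$ preserves $\overline P$, and $\xi_aB\subset B$ for all $a$.
\end{lemma}

\begin{proof}
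Let $\mathfrak q$ be a height one prime of $B$. The ring $B_{\mathfrak q}$ is regular and $\FF$ is perfect, so $\Omega_{B_{\mathfrak q}/\FF}$ is free of rank $d$. Let $\omega$ generate its top exterior power, and write
$$ds_1\wedge\dots\wedge ds_d=t_{\mathfrak q}\,\omega.$$
Then $t_{\mathfrak q}$ generates the different of $B$ over $S$ at $\mathfrak q$. Moreover the norm of the different is the discriminant. For these two facts see \cite[Ch.~III]{Se}; the residue extensions are separable since $p>d+1$. The $X_a$ are units of $B$, and
$$\frac{dX_1}{X_1}\wedge\dots\wedge\frac{dX_d}{X_d}=(\det J)\,t_{\mathfrak q}\,\omega .$$
So $(\det J)t_{\mathfrak q}\in B_{\mathfrak q}$ for every $\mathfrak q$. Taking norms, we find that $\Nm(\det J)\,\md$ is a nonzero polynomial.

By \eqref{Ji}, this polynomial has degree $\deg_s\md-d(d+1)$. By Lemma \ref{disc}, it is therefore constant, and so is $\md_0/\md$.

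Since $\md_0/\md$ is constant, $B$ preserves every $\overline P_{\mathfrak p}$. As $\overline P$ is free over $S$, it is the intersection of the $\overline P_{\mathfrak p}$. So $B$ preserves $\overline P$.

Since $\Nm(\det J)\md$ is constant, every $(\det J)t_{\mathfrak q}$ is a unit. So the $dX_a/X_a$ form a basis of $\Omega_{B_{\mathfrak q}/\FF}$. The dual derivations $\xi_a$ then preserve every $B_{\mathfrak q}$, and hence their intersection $B$.
\end{proof}

\begin{lemma}\label{roots}
The homomorphism $n\mapsto X^n$ extends to a homomorphism $\gamma\mapsto X^\gamma$ from $\Gamma$ to the units of $B$, with $\deg_s\iota_i(X^\gamma)=v_i(\gamma)$. There are $c_0,\dots,c_d\in\FF^\star$ such that
$$\lt_s\iota_i(X^{\gamma_j})=c_j^{-p}\beta_{ij}(s)\qquad(i\ne j).$$
\end{lemma}

\begin{proof}
By \eqref{Ji}, the entries of $\iota_i(J^{-1})$ have degree at most $1$, and their part of degree $1$ is $J_i^{-1}$. So the $\xi_a$ preserve $B_{\le1}$. They commute and satisfy $\xi_a^p=\xi_a$, as one checks on $X_1,\dots,X_d$. Thus $B_{\le1}$ is a direct sum of joint eigenspaces, with weights in $\FF_p^d=\Gamma/p\Gamma$.

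For $f\in B_{\le1}$ let $\sigma_i(f)$ be the term of degree $1$ of $\iota_i(f)$. Then $\sigma_i(\xi_af)=\xi_a^{(i)}\sigma_i(f)$, where
$$\xi_a^{(i)}=\sum_b(J_i^{-1})_{ba}\,\partial/\partial s_b.$$
The function \eqref{ltX} has weight $n$ for the $\xi_a^{(i)}$. For $n=\nu\gamma_j$ with $j\ne i$, it is a multiple of $\beta_{ij}(s)^\nu$, by \eqref{gamma}. So $\beta_{ij}(s)$ has weight $\gamma_j$.

Fix $j$, and choose $l\ne j$. The element $\beta_{lj}(s)$ lies in $B_{\le1}$, and its image under $\sigma_i$ is $\beta_{ij}(s)-\beta_{il}(s)$. Let $Y_j$ be its component of weight $\gamma_j$. Since $\gamma_j\not\equiv\gamma_l$ modulo $p\Gamma$, we get
$$\sigma_i(Y_j)=\beta_{ij}(s)\qquad\text{for all }i.$$
In particular $Y_j\ne0$ and $\deg_s\iota_j(Y_j)\le0$.

The element $U=Y_j^\nu X^{-\nu\gamma_j}\in B$ is killed by all $\xi_a$. So $dU=0$, and $U$ is a $p$-th power in $L$. By \eqref{gamma}, $\deg_s\iota_i(U)=0$ for $i\ne j$, and $\deg_s\iota_j(U)\le\nu d<p$. The last degree is divisible by $p$, so it is at most $0$. Hence $U\in\FF^\star$. Thus $Y_j$ is a unit of $B$, and $\deg_s\iota_i(Y_j)=v_i(\gamma_j)$ for all $i$.

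A unit of $B$ is determined up to a constant by its $d+1$ degrees. So the group generated by $\FF^\star$ and the $Y_j$ is isomorphic to $\FF^\star\times\Gamma$, with $Y_j$ lying over $\gamma_j$. It contains $X^n$, which lies over $n$. Since $\FF^\star$ is divisible, the section $n\mapsto X^n$ extends from $\Z^d$ to $\Gamma$. Then $X^{\gamma_j}$ is a constant multiple of $Y_j$.
\end{proof}

\subsection{Rigidity}

\begin{lemma}\label{vector}
There are vectors $u_\gamma\in\overline P$, $\gamma\in\Gamma$, and scalars $b_j\in\FF$, $c_j\in\FF^\star$, such that $u_0\ne0$, $u_{\gamma+n}=x^nu_\gamma$ for $n\in\Z^d$, and
\begin{equation}\label{system}
\beta_{0j}(h)u_\gamma=(\beta_{0j}(\gamma)+b_j)\,u_\gamma+c_ju_{\gamma+\gamma_j}-c_0u_{\gamma+\gamma_0}\qquad(1\le j\le d).
\end{equation}
Moreover $\deg u_\gamma\le2C+\max_iv_i(\gamma)$.
\end{lemma}

\begin{proof}
Since $p\nmid\nu$, each $\gamma\in\Gamma$ can be written as $n+p\gamma'$ with $n\in\Z^d$ and $\gamma'\in\Gamma$. Put $Z^\gamma=x^nX^{\gamma'}$. This is an operator on $\overline P$ by Lemma \ref{etale}. It is well defined: if $n+p\gamma'=0$, then $\gamma'\in\Z^d$ and $x^nX^{\gamma'}=x^{n+p\gamma'}=1$. We obtain an action of $\Gamma$ that extends the action of $\Z^d$, and
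$$Z^\gamma f(h)=f(h-\gamma)Z^\gamma,\qquad (Z^\gamma)^p=X^\gamma .$$
Write $Z^\gamma w_i=\zeta_i(\gamma)w_i$. Then $(\lt\zeta_i(\gamma))^p=\lt\iota_i(X^\gamma)$. By Lemma \ref{roots},
\begin{equation}\label{zeta}
\deg\zeta_i(\gamma)=v_i(\gamma),\qquad c_j\lt\zeta_i(\gamma_j)=\beta_{ij}(h)\quad(i\ne j).
\end{equation}
In particular $\deg\zeta_j(\gamma_j)=-d$. Consider the operators
$$D_j=\beta_{0j}(h)-c_jZ^{\gamma_j}+c_0Z^{\gamma_0}\qquad(1\le j\le d).$$
They commute, by \eqref{gamma} and the relation $[\beta_{0j}(h),Z^\gamma]=\beta_{0j}(\gamma)Z^\gamma$.

For $u=\sum_if_iw_i$ put $\|u\|=\max_i\deg f_i$. By \eqref{zeta}, the $w_i$-coordinate of $D_ju$ has degree at most $\deg f_i+1$, and its term of that degree is
$$(\beta_{0j}-\beta_{ij}+\beta_{i0})(h)\,\lt f_i=0 .$$
So $\|D_ju\|\le\|u\|$. By Lemma \ref{spread}(c), the space $\{u\in\overline P\mid\|u\|\le C\}$ is nonzero and finite dimensional. It therefore contains a vector $u\ne0$ with $D_ju=b_ju$ for all $j$. Put $u_\gamma=Z^\gamma u$. Applying $Z^\gamma$ to the equation $D_ju=b_ju$ gives \eqref{system}. The degree bound follows from \eqref{zeta} and Lemma \ref{spread}(c).
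\end{proof}

\begin{theorem}\label{rigid}
Let $P$ be a finite $\K_d$-module of rank $r\ge3$ with $e(P)=r-1$. Then $P\cong K(\Phi,\lambda,q,b)$ for some integer matrix $\Phi$ of size $(r-1)\times d$ and rank $r-1$, and some $\lambda\in(\C^\star)^d$, $q\in\C^\star$, $b\in\C^{r-1}$.
\end{theorem}

\begin{proof}
The module $P$ is simple by Lemma \ref{bound}. By Theorem \ref{factor} we may assume $r=d+1$ and $\Lambda_P=0$, so the preceding lemmas apply.

Let $\Sigma\ni0$ be a set of representatives of $\Gamma/\Z^d$. A family with $u_{\gamma+n}=x^nu_\gamma$ is determined by the $u_\gamma$ with $\gamma\in\Sigma$. If it satisfies \eqref{system} for $\gamma\in\Sigma$, then it does so for all $\gamma$.

Take as unknowns the $b_j$, the $c_j$, and the coefficients of the vectors $u_\gamma$, $\gamma\in\Sigma$, subject to the degree bound of Lemma \ref{vector}. This bound does not depend on $\mathfrak m$. Then \eqref{system} is a finite system of polynomial equations over $\OO$. The conditions $u_0\ne0$ and $c_0\cdots c_d\ne0$ become equations after adding further unknowns.

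Suppose that the system has no complex solution. By the Nullstellensatz, its ideal contains a nonzero element $g\in\OO$. Some maximal ideal $\mathfrak m$ of $\OO$ does not contain $g$, and this contradicts Lemma \ref{vector}. So there is a solution with $u_\gamma\in P$, $b_j\in\C$ and $c_j\in\C^\star$.

Let $\Phi\gamma=(\beta_{01}(\gamma),\dots,\beta_{0d}(\gamma))$. It maps $\Gamma$ isomorphically onto $\Z^d$. Put
$$c^\gamma=\prod_{j=1}^dc_j^{\beta_{0j}(\gamma)},\qquad \lambda^n=c^{-n},\qquad q=c_0c_1\cdots c_d .$$
Comparing \eqref{system} with \eqref{Eaction}, we see that $z^{\Phi\gamma}\mapsto c^\gamma u_\gamma$ is a nonzero homomorphism $K(\Phi,\lambda,q,b)\to P$. Both modules are simple, so it is an isomorphism.
\end{proof}

It remains to say when two of these modules are isomorphic. The symmetric group $S_{e+1}$ acts on the algebra $\C[z^{\pm1}]$ by permuting $qz_0,z_1,\dots,z_e$. It acts on the vectors $b$ through the differential forms $\sum_jb_j\,dz_j/z_j$. We encode $(\Phi,\lambda)$ by the algebra homomorphism $\psi:A_d\to\C[z^{\pm1}]$, $x^n\mapsto\lambda^nz^{\Phi n}$.

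\begin{proposition}\label{iso}
Let $\Phi,\Phi'$ have the same rank $e\ge1$. Then $K(\Phi,\lambda,q,b)\cong K(\Phi',\lambda',q',b')$ if and only if $q=q'$ and there is $\sigma\in S_{e+1}$ with $\psi'=\sigma\psi$ and $b'-\sigma b\in\Z^e$.
\end{proposition}

\begin{proof}
Put $f=z_1+\dots+z_e+qz_0$, and define $f'$ likewise. The conditions are sufficient, because $\sigma$ fixes $f$ and multiplication by a monomial changes $b$ by an integer vector.

Conversely, by Lemma \ref{Omega} an isomorphism preserves $\ker\Phi$, the eigenvalues $\lambda^n$ for $n\in\ker\Phi$, and their joint eigenspace $1\otimes E(q,b)$. Replacing $\Z^d$ by a complement of $\ker\Phi$, we may assume $e=d$. Let $\Theta\subset\Q^d$ be a lattice containing $\Phi^{-1}\Z^d$. As a module over $\C[\Theta]$ and $\mh$,
$$\C[\Theta]\otimes_{A_d}K(\Phi,\lambda,q,b)\cong\bigoplus_\iota\C[\Theta]\,x^{\Phi^{-1}b}\exp(\iota f),$$
where $\iota$ runs over the $A_d$-algebra embeddings $\C[z^{\pm1}]\to\C[\Theta]$. The summands are simple. An isomorphism between two modules $\C[\Theta]x^\alpha\exp g$ and $\C[\Theta]x^{\alpha'}\exp g'$ is multiplication by a unit of $\C[\Theta]$. So it exists only if $g-g'$ is constant and $\alpha-\alpha'\in\Theta$.

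Choose $\Theta$ containing $\Phi'^{-1}\Z^d$ as well. We get $\iota f=\iota'f'$ for some $\iota,\iota'$. The $d+1$ terms of the two sides agree up to order, and their products are $q$ and $q'$. Hence $q=q'$ and $\iota=\iota'\sigma$ for some $\sigma\in S_{d+1}$, which gives $\psi'=\sigma\psi$. After applying $\sigma$ we have $\Phi=\Phi'$. Taking $\Theta=\Phi^{-1}\Z^d$ now gives the condition on $b$.
\end{proof}

\section{Simple $W_d$-modules of small rank}

\begin{definition}
Let $M$ be a nontrivial simple finite $W_d$-module. Let $\Lambda_M$ consist of $0$ and of all $n\in\Z^d$ for which there are $0\ne u\in M$ and $0\ne g\in\C[x^{\pm n}]$ with $(gW_d)u=0$. Put $e(M)=d-\rank\Lambda_M$.
\end{definition}

The next lemma shows in particular that $\Lambda_M$ is a group.

\begin{lemma}\label{same}
If $M\subset\F(P,V)$ with $P$ simple and finite, then $\Lambda_M=\Lambda_P$.
\end{lemma}

\begin{proof}
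Let $0\neq n\in\Lambda_P$ and $0\ne u\in M$. Some nonzero $g\in\C[x^{\pm n}]$ kills $u$ in the $A_d$-module $P\otimes V$. Then $(g^2W_d)u=0$ by \eqref{tensor}.

Conversely, let $(gW_d)u=0$ with $u$ and $g$ as in the definition. By \eqref{tensor},
$$0=(x_ig\partial_j)u-x_i\cdot(g\partial_j)u=x_ig(1\otimes E_{ij})u\qquad\text{for all }i,j.$$
Multiplying $(g\partial_j)u=0$ by $g$ now gives $g^2\partial_ju=0$. Here $\partial_ju\ne0$, because $P$ is free over $R$. The vectors of $P$ killed by a power of $g$ therefore form a nonzero submodule, which must be $P$. Hence $n\in\Lambda_P$.
\end{proof}

\begin{theorem}\label{main}
Let $M$ be a nontrivial simple $W_d$-module that is finitely generated of rank $r$ over $U(\mh)$, and let $e=e(M)$.

{\rm(1)} We have $e\le r-1$. The module $M$ is one of those in Theorem \ref{known}(b) for $P=\Omega(\Phi,\lambda,N)$, where $\Phi(\Z^d)=\Z^e$ and $N$ is a simple finite $\K_e$-module of rank at most $r$. All pairs $(e,r)$ with $1\le e\le d$ and $r\ge e+1$ occur.

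{\rm(2)} We have $e=r-1\ge2$ if and only if $M$ is isomorphic to
$$\F(K,\C_\tau)\quad(\tau\in\C,\ \tau\ne1)\qquad\text{or}\qquad\LL_d(K,d),$$
where $K=K(\Phi,\lambda,q,b)$ and $\Phi$ has rank at least $2$.
\end{theorem}

\begin{proof}
Let $P$ be given by Theorem \ref{known}(b). By Lemmas \ref{same} and \ref{bound},
$$e+1=e(P)+1\le\rank P\le r .$$
Theorem \ref{factor} gives the form of $P$. To realize a pair $(e,r)$, choose $\rho\in\N^e$ with $|\rho|=r-1$ and a surjective $\Phi$. By Lemmas \ref{Omega} and \ref{E}, the module $\F(\Omega(\Phi,\lambda,E_\rho(q,b)),\C_0)$ is simple, of rank $r$, with $e$ essential variables.

If $e=r-1\ge2$, then $\rank P=r$, and Theorem \ref{rigid} applies to $P$. By the rank formulas in Theorem \ref{known}(b), either $\dim V=1$ or $k=d$. Since $\C_1\cong\bigwedge^d\C^d$, this gives the list. Conversely, the listed modules are simple by Lemma \ref{bound} and Theorem \ref{known}(b). They have rank $\rank\Phi+1$ and have $\rank\Phi$ essential variables.
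\end{proof}

\begin{corollary}
Let $d\ge2$, and let $M$ be a nontrivial simple finite $W_d$-module of rank $r\le3$. Then exactly one of the following holds.
\begin{itemize}
\item[(a)] $M$ is one of the modules in Theorem \ref{known}(b) with $P=\Omega(\lambda)$.
\item[(b)] $r\in\{2,3\}$, and $M$ is $\F(P,\C_\tau)$ with $\tau\ne1$, or $\LL_d(P,d)$. Here $P=\Omega(\Phi,\lambda,N)$ for a primitive row vector $\Phi$ and a simple finite $\K_1$-module $N$ of rank $r$.
\item[(c)] $r=3$, and $M$ is one of the modules in Theorem \ref{main}(2) with $\rank\Phi=2$.
\end{itemize}
\end{corollary}

\begin{proof}
These are the cases $e(M)=0,1,2$. In case (b) we have $\rank P\ge2$, and $\rank P$ divides $r$. So $\rank P=r$.
\end{proof}

In rank two, the $\K_1$-modules $N$ correspond to twisted conjugacy classes in $GL_2(\C[h])$, for which we refer to \cite{GNZ1}.

\begin{example}
Let $e=2$, and write $h_j$ for $\theta_j$. Put $y_1=1$, $y_2=z_1$, $y_3=z_1z_2$ in $E(q,0)$. By \eqref{Eaction},
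\begin{align*}
z_1y_1&=y_2, & z_2y_1&=(h_2-h_1)y_1+y_2,\\
z_1y_2&=(h_1-h_2-1)y_2+y_3, & z_2y_2&=y_3,\\
z_1y_3&=qy_1+(h_1-1)y_3, & z_2y_3&=qy_1+(h_2-1)y_3 .
\end{align*}
Both matrices have determinant $q$. So $y_1,y_2,y_3$ span a submodule over $\C[h_1,h_2]$, and they form a basis since the module is simple of rank three. Replacing $h$ by $h-b$ in these formulas gives $E(q,b)$. By Theorems \ref{factor} and \ref{rigid}, for any $d$, every simple $\K_d$-module that is free of rank three over $U(\mh)$ either comes from one variable, or is obtained from this pair of matrices by the construction $\Omega(\Phi,\lambda,\cdot)$.
\end{example}

\end{document}
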